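\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\theoremstyle{remark}
\newtheorem{lem}{\bf Lemma}[section]
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}{\bf Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\hs}{\mathcal{H}}

\begin{document}

\title{Weierstrass cycles, the Krichever map and Euler classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Liou and Schwarz for the homomorphism induced by the Krichever map and for the classes of Weierstrass cycles. Both follow from the remark that every term in the numerator of a factorial Schur polynomial is an Euler class.
\end{abstract}

\maketitle

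Let $C$ be a compact connected Riemann surface of genus $g\geq 1$ and let $p\in C$. The non-zero holomorphic differentials on $C$ vanish at $p$ to exactly $g$ different orders $s_1(p)>\cdots>s_g(p)=0$. These orders form the Weierstrass sequence of $p$; the numbers $s_i(p)+1$ are the gaps at $p$.

To any sequence $S$ of integers $s_1>\cdots>s_g\geq 0$ we attach the partition $\mu$ with parts $\mu_i=s_i-g+i$ and the Weierstrass cycle
\begin{equation*}
W_S=\{(C,p)\in\mc M_{g,1}:\ s_i(p)\geq s_i\ \text{ for } 1\leq i\leq g\}.
\end{equation*}
This is the definition used in Section 2 of \cite{LS}. If $W_S$ is irreducible and $S$ occurs as a Weierstrass sequence, then $W_S$ is the closure of the set of points with sequence $S$, because this set is open in $W_S$. The expected codimension of $W_S$ is $|\mu|=\sum\mu_i$.

Liou and Schwarz \cite{LS} computed the homomorphism that the Krichever map induces on the $S^1$-equivariant cohomology of the Sato Grassmannian (their Theorem 1.1). From it they deduced that the class of an irreducible cycle $W_S$ of the expected codimension is a non-zero multiple of a shifted Schur polynomial (their Theorem 2.4). Their argument rests on a presentation of the cohomology of the Grassmannian as a projective limit and on the calculation of Schubert classes in \cite{LS2}. That calculation uses the Kempf--Laksov formula \cite{KL} and the Jacobi--Trudi identity for double Schur functions.

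We prove both theorems without these tools. A factorial Schur polynomial is a determinant divided by the Vandermonde determinant. Each of the $g!$ terms of the numerator is the Euler class of a bundle with an evident section, and this section has no zeros away from the cycle. The denominator is the Euler class of a flag manifold, so it can be cancelled. Hence the polynomial is supported on the cycle (Lemma \ref{support}). On the space of matrices this determines the class of the cycle (Proposition \ref{class}), and the two theorems are pullbacks of this one identity (Theorems \ref{krichever} and \ref{weierstrass}). The proof of Theorem \ref{weierstrass} does not use Theorem \ref{krichever} or the Sato Grassmannian.

The description of special Weierstrass points by degeneracy conditions on the Hodge bundle is classical; see \cite[\S7]{Mum}. The statement of Proposition \ref{class} is also known, being the Kempf--Laksov formula rewritten by means of the Jacobi--Trudi identity. What we contribute is its proof. The usual proofs either resolve the locus and compute a pushforward \cite{KL}, or characterize the class as the unique solution of an interpolation problem \cite{KT}, \cite{FR}. We need no resolution, no uniqueness theorem and no identity between determinants. The device of antisymmetrizing Euler classes and dividing by the Vandermonde determinant comes from the work of Ellingsrud and Str\o mme \cite{ES} on relations in Chow rings of quotients. Polynomials supported on degeneracy loci were studied by Pragacz \cite{Pr}. We fix a constant by restricting to a fixed point, as is done in \cite{KT} and \cite{FR}.

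All cohomology has complex coefficients; dimensions and codimensions are complex.

\section{Krichever Map}

We begin with the finite-dimensional statement on which both theorems rest. Fix $S$ and $\mu$ as above and an integer $N>s_1$. For variables $x_1,\dots,x_g$ and $y_0,\dots,y_{N-1}$ put
\begin{equation}\label{P}
P_S(x|y)=\frac{1}{\Delta}\,\det\Big[\prod_{m=0}^{s_j-1}(x_i+y_m)\Big]_{i,j=1}^{g},
\qquad \Delta=\prod_{i<j}(x_i-x_j).
\end{equation}
The determinant is antisymmetric in $x$. Therefore $P_S$ is a polynomial, symmetric in $x$ and homogeneous of degree $|\mu|$.

Let $\varphi:E\to J$ be a map of complex vector bundles over a paracompact space $B$. We assume that $E$ has rank $g$ and that $J$ has a filtration by subbundles
$J=J_0\supset J_1\supset\cdots\supset J_N=0$
with quotients of rank one. Substituting the Chern roots of $E^\vee$ for the $x_i$, and $c_1(J_m/J_{m+1})$ for $y_m$, we regard $P_S$ as a class in $H^{2|\mu|}(B)$. We are interested in the points of $B$ at which
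\begin{equation}\label{cond}
\dim\varphi^{-1}(J_{s_i})\geq i\qquad\text{for all } 1\leq i\leq g.
\end{equation}

\begin{lem}\label{support}
If no point of $B$ satisfies (\ref{cond}), then $P_S=0$ in $H^*(B)$.
\end{lem}

\begin{proof}
Let $\rho:F\to B$ be the bundle of complete flags in $E$. A Hermitian metric gives a splitting $\rho^*E=L_1\oplus\cdots\oplus L_g$ into line bundles; put $x_i=c_1(L_i^\vee)$. For every permutation $w$, the map $\varphi$ defines a section of
\begin{equation*}
\bigoplus_{j=1}^g\Hom\big(L_{w(j)},\,\rho^*(J/J_{s_j})\big).
\end{equation*}
This section has no zeros. Indeed, at a zero $\varphi$ would send $L_{w(1)}\oplus\cdots\oplus L_{w(i)}$ into $J_{s_i}$ for every $i$, and (\ref{cond}) would hold. Thus the Euler class $\prod_j\prod_{m<s_j}(x_{w(j)}+y_m)$ vanishes. Up to sign, these products are the terms of the determinant in (\ref{P}), so $\Delta\cdot\rho^*P_S=0$.

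Now $\Delta$ is the Euler class of the vertical tangent bundle $\bigoplus_{i<j}\Hom(L_i,L_j)$, and the flag manifold has Euler characteristic $g!$. Integrating over the fibers of $\rho$ we obtain $g!\,P_S=0$.
\end{proof}

We will use the following basic property of dual classes \cite[\S19.1]{F}. If $X$ is an irreducible closed subvariety of codimension $c$ in a smooth variety $Y$, then $H^{2c}(Y,Y\setminus X)$ is spanned by the class of $X$. Hence a class in $H^{2c}(Y)$ that vanishes on $Y\setminus X$ is a multiple of $[X]$. The same holds in equivariant cohomology for a connected linear algebraic group, as one sees from finite-dimensional approximations to the Borel construction.

Now let $E=\mb C^g$, let $J$ be a vector space with basis $e_0,\dots,e_{N-1}$, and let $J_m$ be the span of $e_m,\dots,e_{N-1}$. Let $G$ be the product of $\GL(E)$ and the group of automorphisms of $J$ preserving the filtration. It acts on the space of matrices $A=\Hom(E,J)$. The rank conditions (\ref{cond}) define a closed $G$-invariant subset $X_S\subset A$.

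\begin{prop}\label{class}
The variety $X_S$ is irreducible of codimension $|\mu|$, and $[X_S]=P_S(x|y)$ in $H^*_G(A)$.
\end{prop}

\begin{proof}
A map $\varphi$ lies in $X_S$ if and only if $E$ has a basis $v_1,\dots,v_g$ with $\varphi(v_i)\in J_{s_i}$. So $X_S$ is an image of $\GL(E)\times J_{s_1}\times\cdots\times J_{s_g}$, and is irreducible.

Consider the open subset of $A$ where the square submatrix $\varphi_S$ formed by the rows $s_1,\dots,s_g$ is invertible. The columns of $\varphi\varphi_S^{-1}$ have the form
\begin{equation*}
b_i=e_{s_i}+\sum_{m\notin S}a_{mi}e_m,
\end{equation*}
and the $a_{mi}$ together with the entries of $\varphi_S$ are coordinates on this subset. A linear combination of the $b_j$ that lies in $J_{s_i}$ can involve only $b_1,\dots,b_i$. Hence (\ref{cond}) means that $b_i\in J_{s_i}$ for all $i$, that is,
\begin{equation}\label{eqs}
a_{mi}=0\qquad (1\leq i\leq g,\ \ m<s_i,\ \ m\notin S).
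\end{equation}
For each $i$ there are $s_i-(g-i)=\mu_i$ such equations, so $X_S$ has codimension $|\mu|$.

Lemma \ref{support}, applied to the Borel construction of $A\setminus X_S$, shows that $P_S$ vanishes there. Therefore $P_S=\gamma[X_S]$ for some number $\gamma$.

To find $\gamma$, restrict to the matrix $\varphi_0$ with columns $e_{s_1},\dots,e_{s_g}$. It is fixed by the diagonal torus of $\GL(J)$, acting on $E$ through the embedding $\varphi_0$. The restriction takes values in $\mb C[y_0,\dots,y_{N-1}]$ and sends $x_i$ to $-y_{s_i}$. By (\ref{eqs}), the class $[X_S]$ restricts to the product of the normal weights,
\begin{equation*}
\prod_{i=1}^g\ \prod_{m<s_i,\ m\notin S}(y_m-y_{s_i})\neq 0 .
\end{equation*}
The class $P_S$ restricts to the same product: the matrix in (\ref{P}) becomes triangular with diagonal entries $\prod_{m<s_i}(y_m-y_{s_i})$, and $\Delta$ cancels the factors with $m\in S$. Thus $\gamma=1$.
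\end{proof}

In our applications the $y_m$ form an arithmetic progression. The factorial and shifted Schur polynomials \cite{OO} are defined by
\begin{equation*}
t_\mu(\xi_1,\dots,\xi_g)=\frac{\det\big[\xi_i(\xi_i-1)\cdots(\xi_i-s_j+1)\big]}{\prod_{i<j}(\xi_i-\xi_j)},
\qquad
s^*_\mu(\zeta_1,\dots,\zeta_g)=t_\mu(\zeta_1+g-1,\dots,\zeta_g).
\end{equation*}
If $y_m=(m+a)\psi$, then taking $-\psi$ out of every factor in (\ref{P}) gives
\begin{equation}\label{schur}
P_S=(-\psi)^{|\mu|}s^*_\mu(\zeta_1,\dots,\zeta_g),\qquad \zeta_i=-x_i/\psi-a-g+i .
\end{equation}
This is an identity of polynomials in $x$ and $\psi$; no cohomology class is ever inverted.

Let us recall the setting of \cite{LS}. Let $\hs=L^2(S^1)$, and let $\hs_+$ and $\hs_-$ be the closed spans of the $z^m$ with $m\geq0$ and with $m<0$. The component $\Gr_{g-1}(\hs)$ of the Sato Grassmannian consists of the closed subspaces $V$ whose projection to $\hs_-$ is Fredholm of index $g-1$ and whose projection to $\hs_+$ is compact \cite{SW}. An element $t\in S^1$ acts by $f(z)\mapsto t^{-1}f(t^{-1}z)$. We write $H^*_{S^1}(\mathrm{pt})=\mb C[u]$ and $\psi=-u$, so that the line $\mb Cz^m$ has equivariant Chern class $(m+1)\psi$.

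A point of $\widehat{\mc{CM}}_g$ is a triple $(C,p,z)$, where $C$ is an integral projective curve of arithmetic genus $g$, and $z$ identifies a closed neighborhood of the smooth point $p$ with the unit disk, with $z(p)=0$. The Krichever map
\begin{equation*}
k:\widehat{\mc{CM}}_g\to\Gr_{g-1}(\hs)
\end{equation*}
assigns to this triple the closure of the space of functions $f$ such that $f(z)dz$ extends to a section of the dualizing sheaf $\omega_C$ outside the disk. It is $S^1$-equivariant. The Hodge bundle $\mb E$ is the equivariant bundle with fibers $H^0(C,\omega_C)\subset\hs$.

For a partition $\mu$ of any length, let $\Omega_\mu$ be the equivariant class dual to the Schubert cycle
\begin{equation}\label{schubert}
\overline\Sigma_\mu=\{V:\ \dim(V\cap z^{\mu_i+g-1-i}\hs_+)\geq i\ \text{ for all } i\geq1\}.
\end{equation}
The classes $\Omega_\mu$ form a $\mb C[u]$-basis of $H^*_{S^1}(\Gr_{g-1}(\hs))$; this comes from the decomposition into Schubert cells \cite{PS}, \cite{LS1}. The shifted Schur functions $s^*_\mu(\zeta_1,\zeta_2,\dots)$ form a basis of the ring of shifted symmetric functions \cite{OO}. If we put $\zeta_i=0$ for $i>g$, then $s_\mu^*$ becomes the polynomial defined above when $\mu_{g+1}=0$, and becomes zero otherwise. In \cite{LS2} and \cite{LS} a class $\alpha$ is represented by a function $\alpha(u,x_1,x_2,\dots)$ through the $\mb C[u]$-linear correspondence
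\begin{equation}\label{dict}
\Omega_\mu\ \longleftrightarrow\ u^{|\mu|}s^*_\mu(\zeta_1,\zeta_2,\dots),\qquad \zeta_i=x_i/u-g+i .
\end{equation}
We use (\ref{dict}) only as notation. In particular, we do not need to know that it respects products.

\begin{thm}\label{krichever}
Let $x_1,\dots,x_g$ be the equivariant Chern roots of $\mb E^\vee$. For every $\alpha\in H^*_{S^1}(\Gr_{g-1}(\hs))$ we have
\begin{equation*}
k^*\alpha=\alpha(-\psi,\,x_1,\dots,x_g,\,\psi,2\psi,3\psi,\dots).
\end{equation*}
In other words, $k^*$ sets $\zeta_i=0$ for $i>g$ and reads the remaining variables as Chern roots.\footnote{In the statement of Theorem 1.1 of \cite{LS} the roots of $\mb E^\vee$ are written with the opposite sign. Our sign is the one used in the proof given there.}
\end{thm}

\begin{proof}
Let $U\subset\Gr_{g-1}(\hs)$ be the open set of subspaces $V$ that project onto $z^{-1}\hs_-$. This projection has index $g$, so its kernels $\mc E_V=V\cap z^{-1}\hs_+$ form an equivariant bundle $\mc E$ of rank $g$ on $U$. Suppose $V=k(C,p,z)$. Since $H^1(C,\omega_C(p))=0$, the projection of $V$ contains every $z^m$ with $m\leq-2$. It is also closed, so $V\in U$. The space $\mc E_V$ contains the $g$-dimensional space $H^0(C,\omega_C)$ and hence equals it. Thus $k$ maps into $U$, and $k^*\mc E=\mb E$.

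By linearity it remains to restrict $\Omega_\mu$ to $U$. If $\mu_{g+1}>0$, the condition with $i=g+1$ in (\ref{schubert}) contradicts $\dim\mc E_V=g$. Then $\overline\Sigma_\mu$ misses $U$, and both sides of the formula vanish.

Let $\mu_{g+1}=0$ and $s_i=\mu_i+g-i$. The conditions with $i>g$ in (\ref{schubert}) hold automatically, because $V\to\hs/z^{g-1-i}\hs_+$ has index $i$. The others are the conditions (\ref{cond}) for the projection
\begin{equation*}
\mc E_V\to J=z^{-1}\hs_+/z^{N-1}\hs_+,\qquad e_m=z^{m-1},\quad y_m=m\psi .
\end{equation*}
This projection defines a $(\GL_g\times S^1)$-equivariant map from the frame bundle of $\mc E$ to $A$, under which $X_S$ pulls back to the preimage of $\overline\Sigma_\mu$. The map is a submersion: keeping a closed complement of $\mc E_V$ in $V$ fixed, we may add arbitrary small combinations of the $e_m$ to the vectors of the frame. Dual classes commute with pullback by submersions, so Proposition \ref{class} gives
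\begin{equation*}
\Omega_\mu|_U=P_S(x\,|\,0,\psi,2\psi,\dots),
\end{equation*}
where the $x_i$ are the Chern roots of $\mc E^\vee$. By (\ref{schur}) with $a=0$, this is the function (\ref{dict}) with $\zeta_i=0$ for $i>g$.
\end{proof}

The set $U$ is the term $\Gr^1_{g-1}$ of the system of open sets $\Gr^l_{g-1}$ used in \cite{LS}. In the projective limit presentation assumed there, restriction to $U$ is the substitution $\zeta_i=0$ for $i>g$. If one grants that presentation, the first paragraph of our proof is the whole proof.

\section{Weierstrass cycles}

We regard $\mc M_{g,1}$ as a smooth orbifold and use orbifold fundamental classes. Equivalently, one can work with invariant classes on the smooth variety of pointed curves with a level three structure. Now $\psi$ is the first Chern class of the cotangent line at the marked point, $x_1,\dots,x_g$ are the Chern roots of $\mb E^\vee$, and $\lambda_i=c_i(\mb E)$.

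As in \cite{LS}, we need the positivity of proper intersections. Let $f:Y'\to Y$ be a morphism of smooth varieties and let $X\subset Y$ be an irreducible closed subvariety of codimension $c$. Every irreducible component $Z$ of $f^{-1}(X)$ has codimension at most $c$. If all of them have codimension $c$, then
\begin{equation}\label{pull}
f^*[X]=\sum_Z m_Z[Z],
\end{equation}
where the $m_Z$ are positive integers, determined locally along $Z$. One has $m_Z=1$ if some point of $Z$ maps to a smooth point of $X$ and $f$ is transverse to $X$ there. (See \cite[\S\S7.1, 8.2, 19.2]{F}, applied to the graph of $f$.) For an equivariant map, (\ref{pull}) holds in equivariant cohomology with the same multiplicities.

\begin{thm}\label{weierstrass}
Suppose that $W_S$ has codimension $|\mu|$ in $\mc M_{g,1}$. Then there are positive integers $m_Z$, one for each irreducible component $Z$ of $W_S$, such that
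\begin{equation}\label{main}
\sum_Z m_Z[Z]
=\frac{\det\big[(x_i+\psi)(x_i+2\psi)\cdots(x_i+s_j\psi)\big]_{i,j=1}^g}{\prod_{i<j}(x_i-x_j)}
=(-\psi)^{|\mu|}s^*_\mu(\zeta_1,\dots,\zeta_g),
\end{equation}
where $\zeta_i=-x_i/\psi+i-g-1$. In particular, if $W_S$ is irreducible, then
\begin{equation*}
[W_S]=\mathrm{const}\cdot(-\psi)^{|\mu|}s^*_\mu(\zeta_1,\dots,\zeta_g),
\end{equation*}
and the constant is the reciprocal of a positive integer.
\end{thm}

\begin{proof}
Let $J$ be the bundle on $\mc M_{g,1}$ with fibers $H^0(C,\omega_C/\omega_C(-Np))$, and let $J_m$ be the subbundle of jets vanishing to order at least $m$. The quotient $J_m/J_{m+1}$, spanned by $z^mdz$, is the $(m+1)$-st power of the cotangent line. Hence $y_m=(m+1)\psi$. Let $\varphi:\mb E\to J$ send a differential to its jet at $p$. Then
\begin{equation*}
\varphi^{-1}(J_{s_i})=H^0(C,\omega_C(-s_ip)),
\end{equation*}
and this space has dimension at least $i$ exactly when $s_i(p)\geq s_i$. So $W_S$ is the locus (\ref{cond}).

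Let $Y'\to\mc M_{g,1}$ be the principal $G$-bundle of pairs consisting of a basis of $\mb E$ and a basis of $J$ adapted to the filtration. The matrix of $\varphi$ is a $G$-equivariant morphism $f:Y'\to A$, and $f^{-1}(X_S)$ is the preimage of $W_S$. Pull back the identity $[X_S]=P_S$ of Proposition \ref{class} to $H^*_G(Y')=H^*(\mc M_{g,1})$. By (\ref{pull}) we obtain the first equality in (\ref{main}). The second is (\ref{schur}) with $a=1$.
\end{proof}

The proof also gives the constant in the case of general position. Near a point with Weierstrass sequence exactly $S$, choose a coordinate $z$ at $p$ depending holomorphically on $(C,p)$. The Hodge bundle has a unique local basis of the form
\begin{equation*}
\omega_i=\Big(z^{s_i}+\sum_{m\geq0,\ m\notin S}a_{mi}z^m\Big)dz .
\end{equation*}
The coefficients $a_{mi}$ with $m<s_i$ are the pullbacks of the equations (\ref{eqs}). They are also the pullbacks, by the Krichever map, of the local equations of the Schubert cell $\Sigma'_S$ of \cite{LS}. The Krichever locus is transverse to this cell when their differentials are independent. In that case $f$ is transverse to $X_S$, and $m_Z=1$.

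For $\mu=(1)$ the right-hand side of (\ref{main}) is the familiar class $\frac12g(g+1)\psi-\lambda_1$ of the Weierstrass divisor.\footnote{In terms of factorial Schur polynomials, (\ref{main}) equals $(-\psi)^{|\mu|}t_\mu(-x_1/\psi-1,\dots,-x_g/\psi-1)$. The expression through $s^*_\mu$ in Theorem 2.4 of \cite{LS} agrees with ours. The expression through $t_\mu$ printed there omits the shift by $-1$, which the case $\mu=(1)$ shows to be necessary.}

We end with an example, not needed for the proofs, showing that in Theorem \ref{weierstrass} one cannot in general replace $W_S$ by the closure of the set of points with sequence exactly $S$. Let $g=5$, $S=(6,4,2,1,0)$ and $S'=(5,4,3,1,0)$. Let $Z_1$ and $Z_2$ be the closures of the sets of points with sequences $S$ and $(6,4,3,1,0)$. Both are irreducible of codimension $3$, and every other sequence occurring in $W_S$ or $W_{S'}$ occurs in codimension $4$; see \cite{Bul} and \cite[\S2]{Pf}. Hence $W_S=Z_1\cup Z_2$ and $W_{S'}=Z_2$. With Mumford's relation $c(\mb E)c(\mb E^\vee)=1$, the classes (\ref{main}) become (compare the table in \cite{LSX})
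\begin{align*}
P_S&=1015\psi^3-210\lambda_1\psi^2+(21\lambda_1^2-11\lambda_2)\psi-\lambda_1\lambda_2+\lambda_3,\\
P_{S'}&=90\psi^3-25\lambda_1\psi^2+6\lambda_2\psi-\lambda_3 .
\end{align*}
Let $\pi:\mc M_{5,1}\to\mc M_5$ forget the point and put $\kappa_b=\pi_*\psi^{b+1}$. By \cite{Fab} we have $\kappa_0=8$, $\kappa_1=12\lambda_1$, $\kappa_2=10\lambda_1^2=20\lambda_2$ and $\kappa_3=6\lambda_1^3=40\lambda_3$. The last class is non-zero, since it pairs non-trivially with $\lambda_4\lambda_5$. The linear map $P\mapsto(\pi_*P,\,5\pi_*(\psi P))$ sends $P_S$ and $P_{S'}$ to
\begin{equation*}
(7754\lambda_1^2,\ 20866\lambda_1^3)\qquad\text{and}\qquad(624\lambda_1^2,\ 1624\lambda_1^3),
\end{equation*}
so $P_S$ and $P_{S'}$ are linearly independent. By Theorem \ref{weierstrass}, $[Z_1]=qP_S-q'P_{S'}$ with positive rational numbers $q$ and $q'$. Thus $[Z_1]$ is not a multiple of $P_S$, although $Z_1$ has the expected codimension.

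\end{document}
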